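# A short proof of the quenched–annealed comparison of metastable hitting times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bovier, den Hollander, Marello, Pulvirenti and Slowik compared the mean metastable hitting time of a mean-field Ising model with random couplings to that of the model with averaged couplings. They bounded the tails and the moments of the ratio. We give a short, self-contained proof of their theorem under the same hypotheses, with a slightly better tail bound. One test function shows that the random equilibrium potential can be replaced by that of the averaged model. Jensen's inequality and Cauchy–Schwarz then reduce the problem to exponential moments of the energy at one vertex or one edge. The proof needs no concentration inequality for nonlinear functionals and no localisation theorem for the harmonic sum.

## 1. The theorem and what is new

### Setting

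We use the setting of [1]. Let $(J_{uv})_{1\le u<v<\infty}$ be random variables that are conditionally independent given a $\sigma$-algebra $\mathcal G$, with $|J_{uv}|\le k_J$. Fix $\beta>0$ and a magnetic field $b\in\mathbb R$. On $V=\{-1,1\}^N$ put
$$
H(x)=-\frac1N\sum_{u<v\le N}J_{uv}x_ux_v-b\sum_{u\le N}x_u,\qquad m(x)=e^{-\beta H(x)} .
$$
We do not normalise $m$. We write $m(U)=\sum_{x\in U}m(x)$ and $m(f)=\sum_x m(x)f(x)$.

The *quenched* chain is the discrete-time Metropolis chain. It moves from $x$ to each neighbour $y$ in the hypercube with probability $N^{-1}\min\{1,m(y)/m(x)\}$, and otherwise stays at $x$. Its law is $P_x$, and $\tau_U$ is the first time $n\ge1$ at which it is in $U$. For disjoint non-empty sets $U,U'$ let
$$
\operatorname{cap}(U,U')=\sum_{x\in U}m(x)P_x(\tau_{U'}<\tau_U).
$$
The *equilibrium potential* $h_{U,U'}$ equals $1$ on $U$, $0$ on $U'$, and $P_x(\tau_U<\tau_{U'})$ elsewhere. A tilde marks the same objects for the *annealed* chain, whose Hamiltonian is $\tilde H=\mathbb E_{\mathcal G}H$.

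Let $M_1,\dots,M_K$ be disjoint non-empty sets with union $M$. Following Schlichting and Slowik [6], the chain is *$\rho$-metastable* with respect to these sets if
$$
K\max_j\frac{\operatorname{cap}(M_j,M\setminus M_j)}{m(M_j)}\le\rho\min_{\emptyset\ne U\subset V\setminus M}\frac{\operatorname{cap}(U,M)}{m(U)} . \tag{1}
$$

**Assumption.** There are $K\ge2$ and $k_1>0$ such that, almost surely, for all large $N$ the annealed chain is $e^{-k_1N}$-metastable with respect to some sets $M_1,\dots,M_K$.

Order the sets so that $\tilde m(M_1)\ge\dots\ge\tilde m(M_K)$. Put $g_j=\tilde h_{M_j,M\setminus M_j}$. Let $S_1,\dots,S_K$ be a *metastable partition* of $V$, meaning that $M_j\subset S_j$ and $g_j=\max_l g_l$ on $S_j$. As in [1], all these sets are $\mathcal G$-measurable. Fix $i\in\{2,\dots,K\}$ and $k_2>0$ such that
$$
\tilde m(S_j)\le e^{-k_2N}\tilde m(S_i)\qquad\text{for all } j>i. \tag{2}
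$$
This condition is void if $i=K$. Set $A=M_i$ and $B=M_1\cup\dots\cup M_{i-1}$.

The last-exit biased distribution on $A$ is $\nu(x)=m(x)P_x(\tau_B<\tau_A)/\operatorname{cap}(A,B)$. Define
$$
R_N=\frac{E_\nu[\tau_B]}{\tilde E_{\tilde\nu}[\tau_B]},\qquad 
\alpha_N=\frac{\beta^2}{2N^2}\sum_{u<v\le N}\operatorname{Var}_{\mathcal G}J_{uv}\ \le\ \frac{\beta^2k_J^2}{4}.
$$

**Theorem.** *Under these hypotheses the following hold.*

**(i)** *Almost surely, for every real $t\ge0$ and every $a>0$ with $a\ge\limsup_N\alpha_N$,*
$$
\liminf_{N\to\infty}\mathbb P_{\mathcal G}\big(e^{-t-\alpha_N}\le R_N\le e^{t+2\alpha_N}\big)\ge1-2e^{-t^2/(16a)} .
$$

**(ii)** *For every $q\ge1$ there is a non-random constant $c_1$ such that, almost surely, for all large $N$,*
$$
e^{-\alpha_N}\Big(1-\frac{c_1}{\sqrt N}\Big)\le\big(\mathbb E_{\mathcal G}R_N^q\big)^{1/q}\le e^{4q\alpha_N}\Big(1+\frac{c_1}{\sqrt N}\Big).
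$$

**(iii)** *For every $c_0\in(0,k_1)$, almost surely, for all large $N$ the quenched chain is $e^{-c_0N}$-metastable with respect to $M_1,\dots,M_K$.*

### Previous results

The main theorem of [1], Theorem 2.12 there, consists of (ii) and of (i) with right-hand side $1-4e^{-t^2/(2\beta k_J)^2}$. The choice $a=\beta^2k_J^2/4$ is always allowed in (i), and it gives that bound with $2$ in place of $4$. The statement in [1] is written with "lim", but its proof bounds the lower limit, and [4] states the analogous result with "liminf". Part (iii) is [1, Theorem 2.10].

For the Erdős–Rényi graph, den Hollander and Jovanovski [5] had compared the hitting times up to a polynomial factor. Bovier, Marello and Pulvirenti [3] obtained a factor of order one, using Talagrand's inequality and model-specific estimates. Later, Dubbeldam, Lenz Burnier, Pulvirenti and Slowik [4] adapted the scheme of [1] to the Curie–Weiss–Potts model with unbounded i.i.d. couplings. Their tail bound, like (i), depends on the variance of the couplings. I know of no proof of the theorem simpler than that of [1].

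### What is new

The contribution is the proof. The mean hitting time is a harmonic sum $m(h_{A,B})$ divided by a capacity. The proof in [1] has three parts:

- It localises the quenched and the annealed harmonic sums on $S_i$. This uses [6, Lemma 3.1 and Theorem 1.7] and an estimate for each pair of valleys.
- It applies McDiarmid's inequality to the logarithms of the capacity and of the localised sum, and compares the means of these logarithms with their annealed values.
- It proves moment bounds separately.

We make two changes.

1. **We compare the two equilibrium potentials directly with each other** (Lemma 3). They have the same boundary values, so one test function built from both controls their difference. This replaces both localisation results and the input from [6].
2. **We deduce the tails from the moments.** Bounding $\mathbb E R_N^{\pm q}$ for all $q>0$ takes no extra work. Markov's inequality then gives exactly the shifts $-\alpha_N$ and $2\alpha_N$ in (i). The concentration argument is no longer needed.

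Several ideas are borrowed. Transferring the Dirichlet and Thomson principles from the annealed model comes from [3, 1], and Lemma 2 is a compact form of the resulting moment estimates. The uniform bound on $H-\tilde H$ and the splitting off of the flipped spin appear in [1]. Integrating a bound of order $1/t$ over level sets comes from [6]. Everything we use is proved below.

## 2. Preliminaries

**Conventions.** We condition on $\mathcal G$ once and for all, and write $\mathbb P,\mathbb E$ for $\mathbb P_{\mathcal G},\mathbb E_{\mathcal G}$. The couplings are now independent. All annealed objects, including $A$ and $B$, are deterministic.

We take $N$ large and drop it from the notation. Constants in $O(\cdot)$ depend only on $\beta,b,k_J,K,k_1,k_2$ and on a fixed exponent $s$ or $q$. In particular, they do not depend on the conditioning. For a positive random variable $Y$ and any $s>0$, put $\|Y\|_s=(\mathbb EY^s)^{1/s}$. This is non-decreasing in $s$.

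**Potential theory.** We recall three standard facts [2, Chapter 7] with their proofs. An edge $e=xy$ of the hypercube has conductance $c(e)=N^{-1}\min\{m(x),m(y)\}$. Orient each edge arbitrarily and put $\nabla f(e)=f(y)-f(x)$. If $L$ is the generator of the chain, then
$$
\mathcal E(f,f'):=\sum_e c(e)\,\nabla f(e)\,\nabla f'(e)=m\big(f\cdot(-Lf')\big).
$$
Write $\mathcal E(f)=\mathcal E(f,f)$.

The function $-Lh_{U,U'}$ vanishes off $U\cup U'$ and equals $P_x(\tau_{U'}<\tau_U)$ on $U$. So for every $f$ equal to $1$ on $U$ and $0$ on $U'$,
$$
\mathcal E(f,h_{U,U'})=\operatorname{cap}(U,U')=\mathcal E(h_{U,U'}). \tag{3}
$$
By Cauchy–Schwarz, every such $f$ satisfies the Dirichlet principle
$$
\operatorname{cap}(U,U')\le\mathcal E(f). \tag{4}
$$

From now on $h=h_{A,B}$ and $C=\operatorname{cap}(A,B)$. Let $w(x)=E_x\tau_B$ off $B$ and $w=0$ on $B$. Then $-Lw=1$ off $B$, so
$$
m(h)=\mathcal E(h,w)=m\big(w\cdot(-Lh)\big)=C\,E_\nu[\tau_B]. \tag{5}
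$$

**The factorisation.** Applying (5) to both chains gives
$$
R=Q\cdot\frac W\Gamma,\qquad\text{where}\quad Q=\frac{m(h)}{m(\tilde h)},\quad W=\frac{m(\tilde h)}{\tilde m(\tilde h)},\quad \Gamma=\frac C{\tilde C}. \tag{6}
$$
Section 3 treats $W$ and $\Gamma$, without using metastability. Section 4 shows that $Q$ is close to $1$.

We measure the disorder by
$$
X=\beta(\tilde H-H),\qquad r=c/\tilde c,\qquad \kappa=\exp\big(\max_x|X(x)|\big).
$$
Both $m/\tilde m=e^X$ and $r$ take values in $[1/\kappa,\kappa]$. By (3) and (4), so does the ratio of any quenched capacity to the corresponding annealed one.

## 3. Moments of $W$ and $\Gamma$

**Lemma 1.** *For fixed $s\in\mathbb R$, uniformly over vertices $x$ and edges $e$,*
$$
\mathbb E\,e^{sX(x)},\ \ \mathbb E\,r(e)^s\ \le\ \exp\big(s^2\alpha+O(N^{-1/2})\big).
$$
*The event $\Xi=\{\log\kappa\le N^{3/4}\}$ satisfies $\mathbb P(\Xi^c)\le\exp(-N^{5/4}+O(N))$.*

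*Proof.* We have
$$
X(x)=\frac\beta N\sum_{u<v}(J_{uv}-\mathbb EJ_{uv})x_ux_v .
$$
The terms are independent, centred and bounded by $2\beta k_J/N$, and their variances add up to $2\alpha$. Let $Y$ be the sum of any subset of these terms. The inequality $e^z\le1+z+\frac12z^2e^{|z|}$ gives
$$
\mathbb E\,e^{sY}\le\exp\big(s^2\alpha\,e^{2\beta k_J|s|/N}\big)\qquad\text{for all } s\in\mathbb R. \tag{7}
$$
Taking $Y=X(x)$ proves the bound at a vertex. Taking also $s=\pm\sqrt N$, Markov's inequality and a union bound over the $2^N$ vertices give the bound on $\mathbb P(\Xi^c)$.

Now let $e=xy$. Write $X(x)=Y+Z$ and $X(y)=Y-Z$, where $Z$ is the sum of the $N-1$ terms that contain the flipped spin. Then $e^{Y-|Z|}\le r(e)\le e^{Y+|Z|}$. Since $Y$ and $Z$ are independent,
$$
\mathbb E\,r(e)^s\le\mathbb E\,e^{sY}\;\mathbb E\,e^{|sZ|}.
$$
The first factor is bounded by (7). The second is $1+O(N^{-1/2})$, because $|Z|\le2\beta k_J$ and $\mathbb E|Z|\le(\mathbb EZ^2)^{1/2}\le\beta k_J/\sqrt N$. ∎

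**Lemma 2.** *We have $\mathbb E\log W\ge0$. For fixed $s>0$,*
$$
\|1/W\|_s\le e^{s\alpha+O(N^{-1/2})},\qquad 
\|W\|_s,\ \|\Gamma\|_s,\ \|1/\Gamma\|_s\le e^{\max(s,1)\,\alpha+O(N^{-1/2})}.
$$

*Proof.* Define deterministic probability measures on the vertices and on the edges by
$$
\pi(x)=\frac{\tilde m(x)\tilde h(x)}{\tilde m(\tilde h)},\qquad\theta(e)=\frac{\tilde c(e)\,(\nabla\tilde h(e))^2}{\tilde C}.
$$
Then
$$
W=\sum_x\pi(x)e^{X(x)},\qquad \Gamma\le\sum_e\theta(e)\,r(e),\qquad \frac1\Gamma\le\sum_e\frac{\theta(e)}{r(e)}. \tag{8}
$$
The first relation is the definition of $W$. The second is $C\le\mathcal E(\tilde h)$, which follows from (4). The third follows from (3) for the annealed chain and Cauchy–Schwarz:
$$
\tilde C^2=\Big(\sum_e\tilde c\,\nabla h\,\nabla\tilde h\Big)^2\le\sum_e c\,(\nabla h)^2\ \sum_e\frac{\tilde c^{\,2}}{c}(\nabla\tilde h)^2=C\,\tilde C\sum_e\frac{\theta(e)}{r(e)}.
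$$

For $s\ge1$, the bounds on $\|W\|_s$, $\|\Gamma\|_s$ and $\|1/\Gamma\|_s$ follow from (8), Jensen's inequality for $z\mapsto z^s$, and Lemma 1. For $s<1$, use $\|\cdot\|_s\le\|\cdot\|_1$.

The map $z\mapsto z^{-s}$ is convex for every $s>0$. Hence $W^{-s}\le\sum_x\pi(x)e^{-sX(x)}$, and Lemma 1 gives the bound on $\|1/W\|_s$. Finally, $\log W\ge\sum_x\pi(x)X(x)$, and the right-hand side has mean zero. ∎

## 4. The two equilibrium potentials are close

The next lemma is deterministic.

**Lemma 3.** *For every realisation of the couplings,*
$$
|Q-1|=O\big(\kappa^4N^2e^{-\min(k_1,k_2)N}\big).
$$

*Proof.* Let $\lambda=\max_j\tilde{\mathcal E}(g_j)/\tilde m(M_j)>0$. By (3), this is the maximum in (1) for the annealed chain. If $f$ vanishes on $M$, then (1) and (4) with $U=\{f=1\}$ give
$$
\tilde m(\{f=1\})\le e^{-k_1N}\,\tilde{\mathcal E}(f)/\lambda. \tag{9}
$$
We will apply this to a function that detects where $h$ and $\tilde h$ differ.

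*Energy of a cutoff.* By the ordering of the metastable sets, $\tilde{\mathcal E}(g_j)\le\lambda\tilde m(A)$ for all $j\ge i$. Since $\sum_jg_j=1$, we have $g_j\ge1/K$ on $S_j$. Put
$$
S=S_1\cup\dots\cup S_i,\qquad g=g_1+\dots+g_i=1-\sum_{j>i}g_j .
$$
Then $g\ge1/K$ on $S$, and $g=0$ on $M_j$ for $j>i$. The triangle inequality for $\tilde{\mathcal E}^{1/2}$ gives
$$
\tilde{\mathcal E}(g)\le K^2\lambda\,\tilde m(A). \tag{10}
$$
If $i=K$, then simply $S=V$ and $g=1$.

*Energy of a truncated potential.* Let $0<t\le1$. On every edge, $(\nabla(h\wedge t))^2\le\nabla(h\wedge t)\,\nabla h$. Applying (3) to $f=(h\wedge t)/t$ therefore gives
$$
\mathcal E(h\wedge t)\le\mathcal E(h\wedge t,h)=tC .
$$
The same argument applies to $1-h=h_{B,A}$, and to the annealed chain. We also have $\tilde{\mathcal E}\le\kappa\,\mathcal E$ and $C\le\kappa\tilde C$, and (4) gives $\tilde C\le\tilde{\mathcal E}(g_i)\le\lambda\tilde m(A)$. Hence
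$$
\tilde{\mathcal E}(\phi\wedge t)\le\kappa^2\,t\,\lambda\,\tilde m(A)\qquad\text{for }\phi\in\{h,\ 1-h,\ \tilde h,\ 1-\tilde h\}. \tag{11}
$$

*The test function.* Set
$$
f=\min\Big\{\frac{h\wedge t}{t},\ \frac{(1-\tilde h)\wedge t}{t},\ Kg\Big\}.
$$
The three entries are non-negative. They vanish on $B$, on $A$, and on the remaining metastable sets, respectively. So $f=0$ on $M$. Wherever $h-\tilde h\ge t$, we have both $h\ge t$ and $1-\tilde h\ge t$. So $f=1$ on $S\cap\{h-\tilde h\ge t\}$.

Along an edge, a minimum of functions changes by no more than the largest change of one of them. Its energy is therefore at most the sum of their energies. By (10) and (11),
$$
\tilde{\mathcal E}(f)\le\Big(\frac{2\kappa^2}t+K^4\Big)\lambda\,\tilde m(A)\le\frac{2K^4\kappa^2}{t}\,\lambda\,\tilde m(A).
$$
Apply (9), and then repeat the argument with $h$ and $\tilde h$ exchanged. This gives
$$
\tilde m\big(S\cap\{|h-\tilde h|\ge t\}\big)\le\frac{4K^4\kappa^2e^{-k_1N}}{t}\,\tilde m(A).
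$$

*Integration.* Integrating over $t\in[e^{-N^2},1]$, we obtain
$$
\tilde m(|h-\tilde h|)\le 4K^4\kappa^2N^2e^{-k_1N}\,\tilde m(A)+e^{-N^2}\tilde m(V)+\tilde m(V\setminus S). \tag{12}
$$
Each mass on the right compares with $\tilde m(\tilde h)$:

- $\tilde m(A)\le\tilde m(\tilde h)$, since $\tilde h=1$ on $A$.
- $\tilde m(V)\le e^{O(N)}\tilde m(A)$, since $|\tilde H|=O(N)$ and $|V|=2^N$.
- $\tilde m(V\setminus S)\le Ke^{-k_2N}\tilde m(S_i)\le K^2e^{-k_2N}\tilde m(\tilde h)$, by (2) and because $\tilde h\ge g_i\ge1/K$ on $S_i$. Here $\tilde h\ge g_i$ holds because a path that first meets $M$ in $A$ meets $A$ before $B$.

The lemma now follows from (12) and
$$
|Q-1|\le\frac{m(|h-\tilde h|)}{m(\tilde h)}\le\kappa^2\,\frac{\tilde m(|h-\tilde h|)}{\tilde m(\tilde h)} .\qquad ∎
$$

## 5. Proof of the theorem

On $\Xi$, Lemma 3 gives $Q=1+O(1/N)$.

Off $\Xi$, crude bounds suffice. Both $m(h)$ and $m(\tilde h)$ lie between $m(A)$ and $m(V)\le e^{O(N)}m(A)$, so $|\log Q|=O(N)$. Also, $|\log W|$ and $|\log\Gamma|$ are at most $\log\kappa=O(N)$. Since $\mathbb P(\Xi^c)\le\exp(-N^{5/4}+O(N))$, the factorisation (6) gives, for each fixed $s\in\mathbb R$,
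$$
\mathbb ER^s\le\big(1+O(1/N)\big)\,\mathbb E(W/\Gamma)^s+O(1/N),\qquad\mathbb E|\log Q|=O(1/N). \tag{13}
$$

Fix $q>0$. By Cauchy–Schwarz,
$$
\|W/\Gamma\|_q\le\|W\|_{2q}\|1/\Gamma\|_{2q},\qquad\|\Gamma/W\|_q\le\|1/W\|_{2q}\|\Gamma\|_{2q}.
$$
Lemma 2 and (13) therefore yield
$$
\begin{aligned}
\log\|R\|_q&\le\max(4q,\,2)\,\alpha+O(N^{-1/2}),\\
\log\|1/R\|_q&\le\max(4q,\,2q+1)\,\alpha+O(N^{-1/2}).
\end{aligned} \tag{14}
$$

**Part (i).** The case $t=0$ is trivial, so let $t>0$. The two maxima in (14) are at most $4q+2$ and $4q+1$, respectively. Markov's inequality for $R^q$ and for $R^{-q}$ gives
$$
\mathbb P(R>e^{t+2\alpha})+\mathbb P(R<e^{-t-\alpha})\le2\exp\big(4q^2\alpha-qt+O(N^{-1/2})\big).
$$
Choose $q=t/(8a)$. The upper limit of the right-hand side is then at most $2e^{-t^2/(16a)}$.

**Part (ii).** For $q\ge1$, the upper bound is the first line of (14). For the lower bound, Jensen's inequality, (13) and Lemma 2 give
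$$
\log\|R\|_q\ge\mathbb E\log R\ge\mathbb E\log Q+\mathbb E\log W-\log\mathbb E\Gamma\ge-\alpha-O(N^{-1/2}).
$$
The implied constants do not depend on the conditioning, so $c_1$ is non-random.

**Part (iii).** Each ratio $\operatorname{cap}(U,U')/m(U)$ is within a factor $\kappa^2$ of its annealed value. So the quenched chain satisfies (1) with $\rho=\kappa^4e^{-k_1N}$. By Lemma 1 and the Borel–Cantelli lemma, almost surely $\log\kappa\le N^{3/4}$ for all large $N$. Hence $\rho\le e^{-c_0N}$ for all large $N$. This holds with conditional probability one given $\mathcal G$, and therefore with probability one. ∎
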